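\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}
\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\EE{\mathbb E}
\title[The threshold for strong stability]{The exact threshold for strong stability of $r$-wise $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $r\geq3$ and $0<p\leq\frac12$. It is known that a Frankl family has the largest $p$-biased measure among all $r$-wise $t$-intersecting families. We determine exactly how large the measure can be for a family contained in no Frankl family. The result holds for every $p\leq\frac12$ if $t\geq t_0(r)$, and for every $t\geq1$ if $p\leq p_*(r)$. The bound comes from families of Hilton--Milner type.

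For $r=3$ we also find the exact bound for families contained in neither of the first two Frankl families, for all $t\geq1$ and $p\leq\frac12$. Tokushige had obtained this bound asymptotically, for large $t$ and $p$ at most about $t^{-1/2}$.
\end{abstract}
\maketitle

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$. A family $\cG\subset2^{[n]}$ is \emph{$r$-wise $t$-intersecting} if any $r$ of its members, not necessarily distinct, share at least $t$ points. For $0<p<1$ and $q:=1-p$, its $p$-biased measure is
\[
\mu_p(\cG):=\sum_{G\in\cG}p^{|G|}q^{n-|G|}.
\]
Put $w_j:=t+rj$. A \emph{Frankl family of index $j$} is an isomorphic copy of
\[
\cF_j:=\{F\subset[n]:|[w_j]\setminus F|\leq j\},\qquad w_j\leq n.
\]
Its measure $B_j$ does not depend on $n$, and $B_0=p^t$. Kupavskii and Shubin recently extended the complete intersection theorem \cite{AK,Filmus} to all $r$. The case $p=\frac12$ was also settled by Frankl, Wang, Yang and Zhang \cite{FWYZ} and by Ma \cite{Ma}.

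\begin{thm}[{\cite[Theorem 1.1 and Lemma 2.1]{KS}}]\label{KS}
Let $0<p\leq\frac12$. Every $r$-wise $t$-intersecting family $\cG\subset2^{[n]}$ satisfies $\mu_p(\cG)\leq\max\{B_j:w_j\leq n\}$. If $B_d>B_{d-1}$, then $B_0<\cdots<B_d$.
\end{thm}

For $r=2$ a family of nearly maximum measure is close to an optimal family \cite{EKL,Friedgut}, but it need not be contained in one. Tokushige showed that $r=3$ behaves differently. In this case $B_1\leq B_0$ if and only if $p\leq p_0(t):=2/(\sqrt{4t+9}-1)$.

\begin{thm}[\cite{T}]\label{Tok}
Let $r=3$, $\delta>0$, $t>t_0(\delta)$ and $0<p\leq p_0(t)$. A $3$-wise $t$-intersecting family of measure at least $(\frac12+\delta)p^t$ is contained in a Frankl family of index $0$ or $1$.
\end{thm}

For $p=\frac12$ and $r\geq3$, Ma \cite[Theorem 1.5]{Ma} proved that a family whose measure is within some $\rho(r,t)>0$ of the maximum lies in an optimal Frankl family. Earlier stability results for $t=1$ and $p=\frac12$ are due to Frankl \cite{F19}.

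Our aim is the exact measure above which containment is forced. Two constructions are needed. For $j\geq1$ let $Z_j:=[w_j-j,w_j]$, and let $\cH_j$ consist of all $H\subset[n]$ for which $D:=[w_j+1]\setminus H$ satisfies
\[
|D|\leq j,\quad\text{or}\quad D=Z_j,\quad\text{or}\quad
|D|=j+1,\ w_j+1\in D,\ D\cap Z_j\neq\emptyset.
\]
The sets $D$ of size $j+1$ form a Hilton--Milner family. Comparison with $\cF_j$ gives
\begin{equation}\label{hj}
h_j:=\mu_p(\cH_j)=B_j-p^{w_j-j}q^{j+1}\left(\binom{w_j-j-1}j-1\right).
\end{equation}
The second construction appears in \cite{T} for $r=3$. With $v=t+r-2$ and $n\geq v+3$, let
\[
\cQ:=\{[v]\cup A:\emptyset\neq A\subset[v+1,n]\}\cup\{[n]\setminus\{i\}:i\in[v]\}.
\]
Then $\mu_p(\cQ)\to p^{t+r-2}$ as $n\to\infty$. Both constructions are $r$-wise $t$-intersecting and lie in no Frankl family, see subsection~\ref{basic}. Hence the bound in our main result is best possible.

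\begin{thm}\label{main}
For every $r\geq3$ there are $t_0$ and $p_*>0$ with the following property. Let $t\geq1$ and $0<p\leq\frac12$, and suppose that $t\geq t_0$ or $p\leq p_*$. If an $r$-wise $t$-intersecting family $\cG\subset2^{[n]}$ is contained in no Frankl family, then
\[
\mu_p(\cG)\leq\max\{p^{t+r-2},h_1,h_2,h_3,\ldots\}.
\]
\end{thm}

This also determines the threshold for containment in a Frankl family with index in any prescribed set: add to the list the numbers $B_j$ for the other indices. For $r=3$ the range $p\leq\frac12$ cannot be enlarged, see section~\ref{last}. For the question treated in Theorem~\ref{Tok} we need no assumption on $t$.

\begin{thm}\label{three}
Let $r=3$, $t\geq1$ and $0<p\leq\frac12$. If a $3$-wise $t$-intersecting family $\cG\subset2^{[n]}$ is contained in no Frankl family of index $0$ or $1$, then
\[
\mu_p(\cG)\leq\max\{p^{t+1},h_1,B_2,B_3,\ldots\}.
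\]
\end{thm}

This is again best possible. If $p\leq p_0(t)$, the bound equals $\max\{p^{t+1},h_1,B_2\}$. As $t\to\infty$ the first two terms are $O(t^{-1/2})p^t$ and the third is at most $(\frac12+o(1))p^t$, so Theorem~\ref{Tok} follows. Conjecture~1 of \cite{T} also follows for all $t\geq4$; it was shown in \cite{T} to fail for $t=2,3$.

We build on several earlier ideas. The exchange of sets at the last point goes back to \cite{AK}, and its $r$-wise form is in \cite{FWYZ,Ma}. Our task is to carry it out without falling into a Frankl family. The use of one sparse set to control all other members comes from the ballot sets of \cite{FWYZ}; Lemma~\ref{local} turns it into the exact bound \eqref{hj}. Section~\ref{sec:three} adapts a projection and a counting argument from \cite{Ma}, and subsection~\ref{large} uses the projection of \cite{KS}.

\section{Preliminaries}
Throughout, $r\geq3$ and $0<p\leq\frac12$. We put
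\[
x:=\frac qp\geq1,\quad \pi_j:=p^{w_j-j}q^j,\quad \alpha_j:=\frac j{w_j},\quad\lambda_j:=\frac j{w_j-j-1},
\]
and fix the constants
\[
b:=100r,\quad\gamma:=\frac2{5(r-1)},\quad\kappa:=\frac1{8rb^2},\quad p_*:=\frac{\kappa^2}{108r}.
\]

\subsection{Complements and shifting}\label{basic}
We work with complements. A family $\cD\subset2^{[m]}$ is \emph{admissible} if any $r$ of its members cover at most $m-t$ points. We call its members \emph{holes}. Its \emph{weight} is $\omega(\cD):=\sum_{D\in\cD}q^{|D|}p^{m-|D|}$. With $\cX(W,j):=\{D:|D\cap W|\leq j\}$, the Frankl families become the families $\cX(W,j)$ with $|W|=w_j$. Let $W_j:=[w_j]$, $\cX_j:=\cX(W_j,j)$ and $Z_0:=\{t\}$.

We may enlarge the ground set by points that holes use freely. This preserves weight and admissibility. If the enlarged family lies in a Frankl family of index $j$ whose set $W$ has $i$ new points, then the original lies in one of index $j-i$.

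The shift $\sigma_{uv}$ replaces each hole $D$ with $u\in D$, $v\notin D$ by $D-u+v$, unless the latter is already a hole. It preserves weight, admissibility and inclusion between families. We call $\cD$ \emph{shifted} if it is a downset fixed by all $\sigma_{uv}$ with $u<v$. A \emph{right shift} of a set is obtained by moving some of its points, possibly none, to the right.

A family containing all right shifts of $Z_j$ lies in no Frankl family of index $j$. Conversely, a shifted family without $Z_j$ lies in $\cX_j$. The complements of $\cH_j$ and $\cQ$ form shifted families that contain every $Z_i$. They are admissible: for $\cQ$ this is immediate, and for $\cH_j$ it holds because any two of the defining $(j+1)$-sets meet.

By \cite[Proposition 8.1]{F87}, for any holes $D_1,\ldots,D_r$ of a shifted admissible family there is $s\in[m]$ with
\begin{equation}\label{walk}
\sum_i|D_i\cap[s]|\leq s-t.
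\end{equation}
Given an initial segment $[w]$ and $P\subset[w]$, the \emph{fibre} of $P$ is $\{A\subset[w+1,m]:P\cup A\in\cD\}$. Its weight on $[w+1,m]$ is denoted by $f(P)$.

\subsection{Some inequalities}
We use two classical bounds. A $2$-wise $s$-intersecting family has measure at most $p^s$ if $p\leq\frac1{s+1}$, see \cite{Filmus}. For $m>2k$, an intersecting family of $k$-subsets of $[m]$ with no common point has at most $\binom{m-1}{k-1}-\binom{m-k-1}{k-1}+1$ members \cite{HM}. The next lemma is a form of the spectral bound used in \cite{Friedgut}.

\begin{lemma}\label{cross}
Suppose that no $A\in\cA$ and $A'\in\cA'$ together cover the ground set. If $\omega(\cA)=p+q\xi$ with $\xi>0$, then $\omega(\cA')\leq p(1-\xi)$. In particular, $\cA=\cA'$ implies $\omega(\cA)\leq p$.
\end{lemma}
\begin{proof}
Put each point independently into $X$, into $X'$, or into neither, with probabilities $p,p,1-2p$. The complements of $X$ and $X'$ cannot lie in $\cA$ and $\cA'$ simultaneously. The associated Markov operator has eigenvalues $(-p/q)^i$. By Cauchy--Schwarz the two weights $a,a'$ satisfy $aa'\leq(p/q)^2(1-a)(1-a')$. This fails if $a=p+q\xi$ and $a'>p(1-\xi)$.
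\end{proof}

Let $R_i$ be the set of the last $i$ points of $W_j$, with $R_i=W_j$ for $i\geq w_j$. We call $F\subset W_j$ \emph{far} if $F\cap R_b=\emptyset$ and $|F\cap R_i|\leq\gamma i$ for all $i$. The following is a case of Frankl's shadow theorem \cite{F91}.

\begin{lemma}\label{shadow}
If no member of a uniform family $\cA\subset2^{W_j}$ is far, then its lower shadow satisfies $|\cA|\leq b|\partial\cA|$.
\end{lemma}
\begin{proof}
Each $A\in\cA$ has some $a\geq1$ with $|A\cap R_{ba}|\geq a$. Take the largest one, so that equality holds. Delete one of these $a$ points to get $A'$, and give the pair $(A,A')$ the value $1/a$. Now $a-1$ is the largest $i$ with $|A'\cap R_{b(i+1)}|\geq i$. So $A'$ determines $a$ and lies in at most $ba$ pairs. Sum the values.
\end{proof}

\begin{lemma}\label{numbers}
If $p\leq p_*$, $j\geq2$ and $\alpha_j\geq\kappa p$, then $(2r+1)B_j\leq\max\{p^{t+r-2},h_1,h_2,\ldots\}$.
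\end{lemma}
\begin{proof}
Let $T_j:=\binom{w_j}j\pi_j$ be the top term of $B_j$. The lower terms decrease by factors of at least $2$, so $B_j\leq2T_j$. Also
\[
\frac{T_j}{T_{j-1}}=\frac{qp^{r-1}}{\alpha_j}\prod_{i=1}^{r-1}\left(1+\frac{j-1}{w_j-i-j+1}\right)\leq\frac{3p^{r-1}}{\alpha_j}.
\]
Since $\alpha_{j-1}\geq\alpha_j/2$, we get $B_j\leq36\kappa^{-2}p^{2r-4}T_{j-2}$. Finally, $p^{r-2}T_{j-2}$ equals $p^{t+r-2}$ if $j=2$, and is at most $h_{j-2}$ by \eqref{hj} if $j\geq3$.
\end{proof}

\subsection{Families with a far hole}
\begin{lemma}\label{local}
Let $\cD$ be shifted and admissible on $[m]$, where $m\geq w_j$, and take fibres with respect to $W_j$. Suppose that $f(F)>p$ for some far $j$-set $F$.
\begin{itemize}
\item[(i)] If $Z_j\in\cD$, then $j\geq60r$.
\item[(ii)] If $64x^2\lambda_j^3\leq1$, then $\omega(\cD)\leq2B_j$.
\item[(iii)] If $(3r-5)x\lambda_j\leq1$, then $\omega(\cD\setminus\cX_j)\leq\frac12\omega(\cX_j\setminus\cD)$. If moreover $Z_j\in\cD$, then $\omega(\cD)\leq h_j$.
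\end{itemize}
\end{lemma}
\begin{proof}
Write $w,W,Z,\lambda$ for $w_j,W_j,Z_j,\lambda_j$. Call a hole $K\subset W$ \emph{heavy} if $|K|>j$, and put
\[
\Gamma:=\sum_{K\text{ heavy}}x^{|K|-j}f(K),\qquad\Lambda:=\sum_{A\in\binom Wj}(1-f(A)).
\]
Then $\omega(\cD\setminus\cX_j)=\pi_j\Gamma$ and $\omega(\cX_j\setminus\cD)\geq\pi_j\Lambda$.

By Lemma~\ref{cross}, two members $A_1,A_2$ of the fibre of $F$ cover $[w+1,m]$. Let $K$ be heavy with $|K|=j+e$, and apply \eqref{walk} to $K$, $F\cup A_1$, $F\cup A_2$ and $r-3$ copies of $F$. The inequality fails for $s\geq w$. Hence for some $\ell\geq1$,
\[
e+|R_\ell\setminus K|\leq(r-1)|F\cap R_\ell|\leq2\ell/5,
\]
and $\ell>b$ as the middle term is positive. So $|K\setminus R_\ell|=j-h$, where $h:=\ell-|R_\ell\setminus K|-e\geq3\ell/5$. This proves (i).

By shifting, $(K\setminus R_\ell)\cup R_{h+1}$ is a hole. Let $n_h$ count the $(j+1)$-element holes in $W$ that contain $R_{h+1}$. Suppose that $n_h\leq\lambda^hV$ for all $h$, and that $\rho:=2x^{2/5}\lambda^{3/5}$ satisfies $\rho^5\leq\frac12$. For each $\ell$ there are at most $2^\ell\ell$ choices for $K\cap R_\ell$ and $e$. Therefore
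\begin{equation}\label{gain}
\Gamma\leq V\sum_{\ell>b}\ell\rho^\ell\leq V\rho^5/8.
\end{equation}
Since $n_h\leq\binom{w-h}{j-h}$, we may take $V=\binom wj$, and (ii) follows.

Now assume the hypothesis of (iii). Then $\lambda\leq1/(4x)$, so $\rho^5\leq2\lambda\leq\frac12$. For a heavy $K$ of size $j+1$ let $\cN(K):=\binom{W\setminus K}j$, and let $\nu:=\binom{w-j-1}j$ be its size. We claim that
\begin{equation}\label{slack}
\sum_{A\in\cN(K)}(f(A)-p)_+\leq\frac12\sum_{A\in\cN(K)}(p-f(A))_+.
\end{equation}
Choose $k:=\lfloor1/\lambda\rfloor\geq(r-2)(1+2x)$ disjoint members of $\cN(K)$ at random. Suppose that the largest value of $f$ among them is $f(A)=p+q\xi>p$. At most $r-3$ of the others have $f>p(1-\xi)$. Indeed, $K$, $A$ and $r-2$ such holes would leave only $t-1$ points of $W$ uncovered, so Lemma~\ref{cross} would apply to the fibres of $A$ and one of them. Thus the chosen sets contribute at most $(r-2)q\xi$ to the first sum and at least $(k-r+2)p\xi\geq2(r-2)q\xi$ to the second. Averaging gives \eqref{slack}.

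By \eqref{slack}, $\sum_{A\in\cN(K)}(1-f(A))\geq q\nu$. A given $A$ is disjoint from at most $\binom{w-j-1-h}{j-h}\leq\lambda^h\nu$ of the holes counted by $n_h$. So we may take $V=\Lambda/q$ in \eqref{gain}, which gives $\Gamma\leq\lambda\Lambda/2$. This proves the first assertion of (iii). For the second we need $\Lambda-\Gamma\geq q(\nu-1)$.

If there is a heavy hole other than $Z$, then $Z':=Z-(w-j)+(w-j-1)$ is a hole. Adding \eqref{slack} for $Z$ and $Z'$ shows that the average of $f$ over $\cN(Z)\cup\cN(Z')$ is at most $p$. This union has $(1+\lambda)\nu$ members, so
\[
\Lambda-\Gamma\geq(1-\lambda/2)(1+\lambda)q\nu\geq q\nu.
\]
Otherwise $\Gamma=xf(Z)$, and we are done if $f(Z)\leq p$. Let $f(Z)=p+q\xi>p$. By Lemma~\ref{cross}, among any $r-1$ disjoint members of $\cN(Z)$ one has $f\leq p(1-\xi)$. With \eqref{slack} we get $\Lambda\geq q\nu+p\xi\nu/(2r-2)$. By (i), $\nu\geq\lambda^{-j}\geq(4x)^j\geq(2r-2)x^2$. Hence $\Lambda\geq q\nu+xq\xi=q(\nu-1)+\Gamma$.
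\end{proof}

\section{A minimal counterexample}
We begin the proofs of Theorems~\ref{main} and \ref{three} together, taking $t_0\geq2/p_*$. Let $M$ be the asserted bound. Call an index \emph{excluded} if it is arbitrary in the case of Theorem~\ref{main}, and $0$ or $1$ in the case of Theorem~\ref{three}. An admissible family is \emph{exceptional} if it lies in no Frankl family of excluded index.

Suppose that some exceptional $\cD\subset2^{[m]}$ has $\omega(\cD)>M$. Choose $m$ minimal, then $\omega(\cD)$ maximal, and then the sum of the squared degrees maximal. In particular $\cD$ is a downset.

\begin{lemma}\label{shifted}
After relabelling the points, $\cD$ is shifted.
\end{lemma}
\begin{proof}
The relation $\sigma_{uv}(\cD)=\cD$ is transitive, so it suffices to show that any two points are comparable. Suppose that $u,v$ are not. Then $\sigma_{uv}$ increases the sum of the squared degrees. Hence $\sigma_{uv}(\cD)\subset\cX(W,j)$ for an excluded $j$ and some $W$ with $|W|=w_j$, $u\in W$, $v\notin W$.

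Let $V=W-u$. Every hole has at most $j$ points in $V$, and for no $j$-set $E\subset V$ are both $E+u$ and $E+v$ holes. Yet holes of both kinds exist, because $\cD$ lies in neither $\cX(V+u,j)$ nor $\cX(V+v,j)$. So $j\geq1$. Moreover $V$ contains an incomparable pair $u',v'$, since otherwise its $j$ highest points would give holes of both kinds. This pair yields $j'\geq1$, $W'$ and $V'=W'-u'$ in the same way.

Applying $\sigma_{uv}$ to $\cD\subset\cX(V',j')$ gives
\begin{equation}\label{two}
\omega(\cD)\leq\omega\big(\cX(W,j)\cap\cX(U,j')\big),\qquad|U|=w_{j'}-1,
\end{equation}
where $u',v'\in W\setminus U$. Applying $\sigma_{u'v'}$ gives the same inequality with $j$ and $j'$ interchanged. A shift from $W\setminus U$ to $U\setminus W$ shows that increasing $|W\cap U|$ by one cannot decrease the right side.

If $j=j'$, we may thus assume that $|W\cap U|=w_j-2$. Every $j$-subset of $W\cap U$ has a fibre of weight at most $p$. So the right side of \eqref{two} is at most $B_j-q\pi_j\binom{w_j-2}j\leq h_j$, a contradiction. This settles the case of Theorem~\ref{three}.

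Otherwise we may assume that $l:=j'-j>0$ and $W\subset U$. In the fibre of a $j$-subset of $W$, each member has at most $l$ of the $rl-1$ points of $U\setminus W$. If $rl-1>2l$, this fibre has weight at most $p$ by Lemma~\ref{cross}, and again $\omega(\cD)\leq h_j$.

There remains $r=3$, $j'=j+1$. The interchanged form of \eqref{two} gives $\omega(\cD)\leq B_{j'}-\pi_{j'}\binom{w_{j'}-4}{j'}$. This is at most $h_{j'}$ unless $j'=2$ and $t+3<2/p$. In that case $p\leq p_*$ and $\alpha_2>p/2$, so $B_2\leq M$ by Lemma~\ref{numbers}.
\end{proof}

From now until subsection~\ref{large} we assume that $p\leq p_*$ in the case of Theorem~\ref{main}. Thus $p\leq\frac1{r-1}$ in both cases.

All singletons in $[t,m]$ are holes, so $m\geq t+r$. Then $Z_1$ is a hole too, so $m>t+r$. Let $\cL:=\{A\subset[m-1]:A+m\in\cD\}$. Let $\cP$ consist of the holes in $[m-1]$ outside $\cL$, which we call \emph{pivots} as in \cite{Ma}. An $r$-tuple of holes in $[m-1]$ is \emph{critical} if it covers $m-t$ points. Its members are pairwise disjoint pivots, since otherwise we could add $m$ to one of them or shift a repeated point to $m$.

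Call $\cI\subset\cP$ \emph{independent} if it contains no critical tuple. Then $\cL\cup\cI$ is admissible on $[m-1]$. With the weights on the right taken on $[m-1]$, we have
\begin{equation}\label{split}
\omega(\cD)=\omega(\cL)+p\,\omega(\cP).
\end{equation}
So if $\cP=\cI_1\cup\cI_2$, then one of the families $\cL\cup\cI_1$, $\cL\cup\cI_2$ has weight at least $\omega(\cD)$.

Let $J$ be the set of excluded $j$ with $Z_j\in\cP$. Let $\cC$ consist of the pivots that are right shifts of some $Z_j$ with $j\in J$. If $\cI\supset\cC$ is independent, then $\cL\cup\cI$ is exceptional, so its weight is at most $M$ by the minimality of $m$.

\begin{lemma}\label{one}
Every $j\in J$ satisfies $m\geq w_j+2$.
\end{lemma}
\begin{proof}
Suppose that $m=w+1$ with $w=w_j$, so $j\geq1$. As $Z_j+m\notin\cD$, all holes have size at most $j+1$. Let $\cK$ be the family of holes of size $j+1$. It contains all right shifts of $Z_j$, so it has no common point. Let $\cM$ be the family of $j$-subsets of $[m]$ that are not holes. Put $\eta:=\binom wj-\binom{w-j-1}j+1$. Then $\omega(\cD)\leq h_j$ as soon as
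\begin{equation}\label{goal}
x|\cK|\leq x\eta+|\cM|.
\end{equation}
If $\cK$ is intersecting, this follows from the Hilton--Milner theorem. So let two members of $\cK$ be disjoint; we may assume that they cover the last $2j+2$ points. The other $w-2j-1$ points contain no $r-2$ disjoint holes of size $j$. For $j=1$ this is false, as the singletons in $[t,m-4]$ show. Hence $j\geq2$, $p\leq p_*$, and by averaging $|\cM|\geq\frac1r\binom{w-2j-1}j$.

There are no $r$ disjoint members in $\cK$. Averaging over $\lfloor m/(j+1)\rfloor$ disjoint sets gives $|\cK|\leq2r\binom wj$, so $\omega(\cD)\leq(2r+1)B_j$. By Lemma~\ref{numbers} we have $\alpha_j<\kappa p$, and hence $x\lambda_j\leq2\kappa$.

By Lemma~\ref{local}(iii), the family $\cA$ of $j$-sets in $\cL$ has no far member. The members of $\cK$ avoiding $m$ have their shadow in $\cA$, so they are not far either. Two applications of Lemma~\ref{shadow} give
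\[
|\cK|\leq(1+b)|\cA|\leq2b^2\binom w{j-1}\leq2b^2\lambda_j\binom wj.
\]
If $|\cK|>\eta$, then a random $j$-subset of $[w]$ meets a fixed $(j+1)$-set with probability at most $2b^2\lambda_j\leq\frac14$. So $\binom{w-2j-1}j\geq\frac12\binom wj$, and $|\cM|\geq\frac1{2r}\binom wj\geq x|\cK|$. Thus \eqref{goal} holds in every case, a contradiction.
\end{proof}

\begin{lemma}\label{middle}
We have $m=t+rd$ for some $d\geq2$, and $J\subset\{d-1\}$.
\end{lemma}
\begin{proof}
For $j\in J$, a \emph{$j$-violator} is a hole with more than $j$ points in $W_j$. It is a $(j+1)$-subset of $W_j$, since otherwise $Z_j+m$ would be a hole. A critical tuple misses only $t-1$ points of $[m-1]$, so it contains a $j$-violator. We record two consequences.
\begin{itemize}
\item[(a)] If a critical tuple has exactly one $j$-violator, then its other members have exactly $j$ points each in $W_j$, and they cover $[w_j+1,m-1]$. If the violator is $Z_j$ and $j\geq1$, none of them is a right shift of a set $Z_{j'}$ with $j'\geq j$.
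\item[(b)] If $j=\max J\geq1$, then $\cC$ together with all pivots of size at most $j$ is independent.
\end{itemize}
The last claim in (a) holds because such a right shift meets $W_j$ only inside $Z_j$. In (b), the only possible $j$-violator is $Z_j$. By (a) a critical tuple would have total size at most $rj+1$, contrary to Lemma~\ref{one}.

\smallskip\noindent\emph{Case 1: $0\in J$.}
The points lying in no hole of size $2$ form a segment $[v]$, and $t\leq v\leq t+r-2$. Put $k:=t+r-1-v$ and $s:=m-v\geq k+2$.

If $k=1$, then $[v+1,m]$ is not a hole, and
\[
\omega(\cD)\leq p^v\big(1+q^s(vx^{1-s}-1)\big).
\]
This is at most $p^v$, or at most its value for $s=3$, which is $h_1$.

Let $k\geq2$ and $\tau:=(s-1)/k>1$. Let $\cI_2$ consist of the pivots of size greater than $\tau$, and of those of size $\tau$ containing $v+1$. A critical tuple includes at least $v-t+1=r-k$ singletons from $[v]$, and its total size is $r-k+k\tau$. If it avoided $\cI_2$, its other $k$ members would have size $\tau$ and would cover $v+1$, which is impossible. So $\cP\setminus\cI_2$ is independent.

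The family $\cI_1:=(\cP\setminus\cI_2)\cup\cC$ is independent as well. Indeed, right shifts of $Z_j$ avoid $v+1$ for $j\geq1$. So if $\cC$ meets $\cI_2$, then $\max J+1>\tau$ and (b) applies. Hence $\omega(\cL\cup\cI_1)\leq M$.

All members of $\cL\cup\cI_2$ avoid $[v]$. No $k$ of them cover $[v+1,m-1]$: with the singletons in $[t,v]$ they would form a critical tuple, so all would have size $\tau$ and contain $v+1$. Every singleton in $[v+1,m-1]$ belongs to $\cL$. Therefore any two members leave at least $k-1$ points of this interval uncovered. As $p\leq1/k$, we get $\omega(\cL\cup\cI_2)\leq p^{v+k-1}=p^{t+r-2}$. This contradicts \eqref{split}.

\smallskip\noindent\emph{Case 2: $i:=\min J\geq1$ and $m\neq w_i+r$.}
It suffices to cover $\cP$ by two independent families containing $\cC$. If $m<w_i+r$, then $J=\{i\}$. Take the pivots of size greater than $i$, and the family in (b).

If $m>w_i+r$, put $\tau:=(m-t-i-1)/(r-1)>i+1$. Let $\cI$ consist of the pivots of size greater than $\tau$, and of those of size $\tau$ with more than $i$ points in $[w_i+1]$.

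In a critical tuple from $\cI\cup\cC$ the only $i$-violator is $Z_i$. By (a) the other members lie in $\cI$. Their total size is $(r-1)\tau$, so all of them contain $w_i+1$, which is impossible.

A critical tuple from $\cP\setminus\cI$ must consist of one $i$-violator and $r-1$ sets of size $\tau$. By (a) one of these has $i+1$ points in $[w_i+1]$, which is also impossible. Finally, for $j>i$ a right shift of $Z_j$ has at most $i$ points in $[w_i+1]$. So either $\cC\cap\cI=\emptyset$, or $\max J+1>\tau$ and (b) applies. Thus $(\cP\setminus\cI)\cup\cC$ is independent.

\smallskip\noindent\emph{Case 3: $J=\emptyset$ and $r\nmid m-t$.}
The pivots of size less than $(m-t)/r$ are independent, and so are the remaining ones.

\smallskip
Each case is contradictory, and the lemma follows.
\end{proof}

Let $\cB$ be the family of pivots of size $d$. An independent $\cB'\subset\cB$ stays independent if we add all smaller pivots, or all larger pivots. So \eqref{split} and the minimality of $m$ give the following.
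\begin{equation}\label{small}
\text{If $\cB'\subset\cB$ is independent and $\cL\cup\cB'$ is exceptional, then $|\cB'|<p|\cB|$.}
\end{equation}
In particular, $\cB$ contains a critical tuple.

\section{Proof of Theorem~\ref{three}}\label{sec:three}
Let $r=3$, $N:=m-3$, $S:=[N+1,m]$ and $c:=3x+x^2$. Fibres are taken with respect to $[N]$. By Theorem~\ref{KS} we may assume that $B_2\leq B_1$, that is, $\binom{t+3}2\leq c(t+3)+x$. Then $t+2\leq2c+x/2$, and hence
\begin{equation}\label{ratio}
N-d+1=t+2d-2\leq cd\qquad\text{if }d\geq3.
\end{equation}
The members of $\cB$ meeting $\{m-2,m-1\}$ are independent. If $J=\emptyset$, then by \eqref{small} the other members are not, so
\begin{equation}\label{match}
\text{$[N]$ contains three disjoint holes of size $d$.}
\end{equation}

\subsection{The case $d=2$}
Since $\omega(\cD)>B_2$, the set $S=Z_2$ is a hole. So the graph $\cE$ of $2$-element holes in $[N]$ is intersecting. By \eqref{match} we have $J=\{1\}$, and the holes outside $\cX_1$ are exactly the members of $\cE$. By \eqref{hj} we have $\omega(\cD)\leq h_1$ if
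\begin{equation}\label{d2}
\sum_{v\in[N]}(1-f(v))-qp^2|\cE|\geq q(N-3).
\end{equation}

Shifting a critical tuple from $\cB$ shows that $\{N-3,m-1\}$ and $\{N-2,m-2\}$ are holes. Suppose that an edge of $\cE$ avoids two points $v,v'\in[N]$. Then no members of the fibres of $v$ and $v'$ together cover $S$.

Use the edge $\{N-1,N\}$. With $v'=N-2$ we see that for $v\leq N-3$ the fibre of $v$ contains no pair, so $f(v)\leq f_0:=p^3+3p^2q\leq p$. With $v'=N-3$ we get $f(N-2)\leq f_0+pq^2=p+qp^2$. This gives \eqref{d2} if $|\cE|=1$.

Otherwise $\{N-2,N\}\in\cE$, and likewise $f(N-1)\leq p+qp^2$. If $\{N-3,m-2\}$ is not a hole, then $|\cE|\leq3$, and \eqref{d2} follows from $5p^2\leq2$.

If it is a hole, then no fibre of a point $v\leq N-1$ contains a pair. As $|\cE|\leq N-1$, the left side of \eqref{d2} is at least $(N-1)q(1+p-3p^2)$. So \eqref{d2} holds unless $(N-1)p(3p-1)>2$, which forces $N\geq10$ and $x<2$. In that case at least $\binom{N-1}2\geq36$ pairs are not holes, while all holes of size at least $3$ lie in $S+N$. Since $4x+x^2<36$, we get $\omega(\cD)\leq B_2$. Thus $d\neq2$.

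\subsection{The case $d\geq3$}
Now $J=\emptyset$. The rest of the argument follows Lemmas 3.3, 4.1 and 5.1 of \cite{Ma}, of which a simplified form suffices.

Let $\cI,\cJ\subset\cP$ be disjoint, and suppose that every critical tuple meeting $\cI$ meets $\cJ$. Deleting $\cJ$ and adding $A+m$ for all $A\in\cI$ keeps the family admissible. It also stays exceptional, because $\cL$ is retained. The weight changes by $q\omega(\cI)-p\omega(\cJ)$, with weights on $[m-1]$.

Apply this to the pivots of size less than $d$ and those of size greater than $d$, in whichever order does not decrease the weight. The result is still shifted, so we may assume that $\cP=\cB$. The maximality of the weight now gives $|\cI|\leq|\cJ|$ for all such pairs.

Let $z=m-1$, and let $\cB_0$ be the family of pivots in $[N]$. Let $\cB_1$ consist of the pivots $A+z$ such that $A\subset[N]$ and $A+(m-2)\in\cD$. The fibre of such an $A$ consists of the sets of size at most one. Let $\cO$ consist of the other pivots containing $z$. For $E\in\cB_0$ and $E'\in\cB_1\cup\cO$ put
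\[
\ell(E):=|\{y\in E:E-y+z\in\cL\}|,\quad \ell'(E'):=|\{y\in[N]\setminus E':E'-z+y\notin\cD\}|.
\]
Consider a critical tuple containing $E$, and a point $y$ counted by $\ell(E)$. Since $E-y+z$ lies in no critical tuple, some member $E'$ contains $z$, and $E'-z+y\notin\cD$. So $\ell'(E')\geq\ell(E)$. Take $\cI=\{\ell\geq i\}$ and $\cJ=\{\ell'\geq i\}$ and sum over $1\leq i\leq d$. We obtain $\sum\ell(E)\leq\sum\min\{d,\ell'(E')\}$.

Every pair $y\in E\in\cB_0$ not counted by $\ell(E)$ has $E-y+z\in\cB_1$. A set $E'\in\cB_1$ arises in this way at most $N-d+1-\ell'(E')$ times. By \eqref{ratio},
\begin{equation}\label{count}
d|\cB_0|\leq(N-d+1)|\cB_1|+d|\cO|\leq d\,(c|\cB_1|+|\cO|).
\end{equation}

Choose random $Y,Y'\subset S$ with $Y\cup Y'=S$, each of which contains the points of $S$ independently with probability $q$. Let $Y^*=Y$ if $Y\neq\emptyset$, and $Y^*=\{m\}$ otherwise. Define $\cD'\subset2^{[N]}$ as follows. A set $P$ with $|P|\geq d$ belongs to $\cD'$ if $P\cup Y^*\in\cD$. A set $P$ with $|P|<d$ belongs to $\cD'$ if $P\cup A\in\cD$ for all $A\subset Y'$ with $|A|\leq d-|P|$.

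Suppose that three members of $\cD'$ cover more than $3(d-1)$ points. One of them has size at least $d$; add $Y^*$ to it. Add distinct points of $S\setminus Y^*$ to the others until they have size at least $d$ or $S$ is covered. Then shift repeated points to uncovered points of $S$ as long as possible. We get three holes covering more than $3d$ points, a contradiction. So $\cD'$ is admissible.

For $j=0,1$, one of the holes in \eqref{match} has more than $j$ points in $W_j$. So $Z_j\cup A\in\cD$ for all $A\subset S$ with $|A|\leq d-j-1$. Hence $\cD'$ contains all right shifts of $Z_j$ in $[N]$, and it is exceptional.

Finally we compare weights in units of $p^{m-d}q^d$. Every $P\notin\cB_0$ lies in $\cD'$ with probability at least $f(P)$, and each member of $\cB_0$ loses $1$. If $A+z\in\cB_1$, then $A$ always lies in $\cD'$, which gains $c$. If $P\cup A\in\cO$ with $P\subset[N]$ and $A\subset S$, then $P\in\cD'$ when $Y'=A+m$, although $P\cup Y'\notin\cD$. This gains $x\geq1$. These gains are distinct, so \eqref{count} gives $\EE\omega(\cD')\geq\omega(\cD)$. This contradicts the minimality of $m$.\qed

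\section{Proof of Theorem~\ref{main}}
\subsection{The case $p\leq p_*$}
By Lemma~\ref{middle}, $m=t+rd$, and $\cC$ consists of $d$-subsets of the set $U$ of the last $d+r-1$ points of $[m-1]$. Let $v\in U$, or let $v\in[m-1]$ be arbitrary if $d\geq3$. Then $U\setminus\{v\}$ contains no $r-1$ disjoint $d$-sets. So $\cC$ together with the members of $\cB$ containing $v$ is independent. By \eqref{small},
\begin{equation}\label{deg}
\deg_{\cB}(v)<p|\cB|.
\end{equation}

Suppose first that some far $d$-subset of $W_d=[m]$ is a hole. Then $d\geq3$ by Lemma~\ref{local}(i). Summing \eqref{deg} over $v$ gives $\alpha_d<p$, so $\lambda_d<2p$. By Lemma~\ref{local}(ii) we have $\omega(\cD)\leq2B_d$, and Lemma~\ref{numbers} gives $\alpha_d<\kappa p$. Now Lemma~\ref{local}(iii) yields $\omega(\cD)\leq h_d$, a contradiction.

So no hole of size $d$ is far. Let $z=m-1$. Let $\cA$ consist of those $E\in\cB$ avoiding $z$ for which $E-y+z\in\cB$ for all $y\in E$. Let $\cI$ consist of the other members of $\cB$ avoiding $z$. By Lemma~\ref{shadow}, $|\cA|\leq b\deg_{\cB}(z)$. So \eqref{deg} gives
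\begin{equation}\label{I}
|\cI|\geq(1-(b+1)p)|\cB|>(r-1)p|\cB|.
\end{equation}
Put $\cB':=\cI\cup\{E\in\cC:z\notin E\}$. A critical tuple avoiding $z$ remains critical when one of its points is shifted to $z$, so it has no member in $\cI$. As $U$ contains no $r$ disjoint $d$-sets, $\cB'$ is independent.

By \eqref{small}, $\cL\cup\cB'$ lies in a Frankl family on $[m-1]$, necessarily of index $d-1$. So some set $X$ of $r-1$ points meets all its members of size $d$. These include all $d$-subsets of $U-z$, which forces $X\subset U$. Then \eqref{deg} gives $|\cI|\leq(r-1)p|\cB|$, contrary to \eqref{I}.

\subsection{The case $p_*\leq p\leq\frac12$ and $t$ large}\label{large}
From the previous section and the one before it we use nothing; from section~3 we use only Lemma~\ref{shifted}. The positive constants $c,C$ depend only on $r$ and may change between occurrences. A quantity is \emph{negligible} if it is $O(\exp(-ct))$.

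We first state what we need from \cite{KS}. Let $d\geq2$, $N=w_{d-1}$ and $S=[N+1,w_d]$, and let $\cE$ be shifted and admissible on $[w_d]$. Call $P\subset[N]$ \emph{full} if $P\cup S\in\cE$. Call it \emph{pure} if $|P|\leq d$ and its fibre is $\{A\subset S:|P\cup A|\leq d\}$. Let $\cU$ be the family of pure sets, and let $g_s$ be the fraction of $d$-sets $E\subset[N+s]$ with $E\cap[N]\in\cU$. Put $\omega_s:=p^{N-d+s}q^{d+1}$ for $s<r$, and $\omega_r:=p^{N-d+r}q^d$.

\begin{lemma}[{\cite[Sections 3--6]{KS}}]\label{proj}
There are random families $\cR_0,\cR\subset2^{[N]}$ and numbers $g_0=\beta_0\geq\beta_1\geq\cdots\geq\beta_r\geq0$, with $\beta_s\leq g_s$ for $s<r$, such that the following hold.
\begin{itemize}
\item[(i)] $\cR_0$ is closed under right shifts, and $\mathbb P(P\in\cR_0)=f(P)$ for all $P\subset[N]$.
\item[(ii)] $\cR$ is admissible and $\cR\subset\cR_0\cup\cU$.
\item[(iii)] $\EE\omega(\cU\setminus\cR_0)=\sum_{s<r}g_s\omega_s\binom{N+s}d$ and $\EE\omega((\cR_0\cup\cU)\setminus\cR)\leq\sum_{s\leq r}\beta_s\omega_s\binom Nd$.
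\item[(iv)] On an event of probability $q$, no pure $d$-set lies in $\cR_0\cup\cR$.
\end{itemize}
\end{lemma}
In the notation of \cite{KS} these families are $\cH_0$ and $\cH$, the numbers $\beta_s$ are defined in (6.2), and the event in (iv) is $\rho=0$. Formula (6.1) there reads
\[
B_{d-1}-B_d=\omega_r\binom Nd(\theta_d-1),\quad
\theta_d:=\sum_{s=1}^{r-1}qp^{s-r}\left(\prod_{i=1}^s\Big(1+\frac d{N-d+i}\Big)-1\right).
\]
Put $a_s:=\omega_s\big(\binom{N+s}d-\binom Nd\big)$, so that $\sum_{s<r}a_s=\theta_d\,\omega_r\binom Nd$. With sums over $1\leq s<r$, Lemma~\ref{proj} gives
\begin{align}
\EE\omega(\cR)-\omega(\cE)&\geq\sum(g_s-\beta_s)\omega_s\binom{N+s}d+\sum\beta_sa_s-\beta_r\omega_r\binom Nd\label{p1}\\
&\geq(g_1-\beta_1)\omega_1\binom{N+1}d+\beta_r(B_{d-1}-B_d),\label{p2}\\
\EE\omega(\cR\setminus\cR_0)&\leq\sum g_s\omega_s\binom{N+s}d.\label{p3}
\end{align}

\smallskip\noindent\emph{The optimal indices.}
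The sequence $\theta_d$ increases, from $\theta_1=O(1/t)$ to a limit of at least $2$. For $d$ of order $t$ its increments are of order $1/t$, and $\theta_d=\psi(\lambda_d)+O(1/t)$, where
\[
\psi(\lambda):=\sum_{s=1}^{r-1}qp^{s-r}((1+\lambda)^s-1)\geq(2^r-r-1)x\lambda+\lambda^2.
\]
Choose $k$ to minimize $|\theta_{k+1}-1|$. Then $k$ is of order $t$, $\theta_k\leq1-c/t$, and $\theta_d\geq1+c/t$ for $d\geq k+2$. So $B:=\max_jB_j$ is attained at $k$ or $k+1$, and $B_k-B_{k-1}\geq cB/t$.

Let $j\in\{k,k+1\}$. Then $\binom{w_j}j\pi_j\geq cB$. Since $2^r-r-1\geq3r-5$, we have $(3r-5)x\lambda_j\leq1-c$, and hence $\alpha_j\leq\gamma-c$. In particular Lemma~\ref{local}(iii) applies. Some cyclic rotation of any $j$-subset of $W_j\setminus R_b$ has density at most $j/(w_j-b)\leq\gamma$ in every final segment. So at least a fraction $c/t$ of the $j$-subsets of $W_j$ are far.

By \eqref{hj}, $1-h_j/B_j\leq(1-\alpha_j)^{j+1}$ is negligible. Thus $\cD$ is \emph{nearly optimal}, meaning that $1-\omega(\cD)/B$ is negligible.

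\begin{lemma}\label{rough}
If $\cE$ is a nearly optimal shifted admissible family on $[w_{k+1}]$, then $\omega(\cX_j\setminus\cE)/B$ is negligible for $j=k$ or $j=k+1$.
\end{lemma}
\begin{proof}
First consider such a family on $[w_k]$, and use Lemma~\ref{proj} with $d=k$. By \eqref{p2} and Theorem~\ref{KS}, $\omega(\cE)\leq B_{k-1}+\beta_0(B_k-B_{k-1})$. So $1-\beta_0$ is negligible, and some far $k$-set is a hole. Lemma~\ref{local}(iii) gives $\omega(\cX_k\setminus\cE)\leq2(B_k-\omega(\cE))$, as required.

Now let $d=k+1$. If a far $d$-set is a hole, Lemma~\ref{local}(iii) gives the result with $j=d$. Otherwise $\beta_0\leq1-c/t$. If $B_d>B_k$, then \eqref{p2} gives $\omega(\cE)\leq B_d-(1-\beta_0)(B_d-B_k)$, so $(B_d-B_k)/B$ is negligible. In either case \eqref{p2} shows that $g_1-\beta_1$ and $1-\EE\omega(\cR)/B$ are negligible.

Let $\delta$ be the fraction of $k$-subsets of $[N]$ that are pure. Then $g_1$ is a convex combination of $\beta_0$ and $\delta$, with coefficient $d/(N+1)\geq c$ on $\delta$. Since $\beta_1\leq\beta_0$, we get $\delta\leq\beta_0$ up to a negligible term.

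By Markov's inequality, $\cR$ is nearly optimal except with negligible probability. Apply the first paragraph to a shifted family obtained from $\cR$ by downward closure and shifting. It follows that the expected fraction of $k$-sets missing from $\cR$ is negligible. A $k$-set that is neither pure nor full is missing with probability at least $q^r$. So all but a negligible fraction of the $k$-sets are pure or full, and in particular are holes.

As in \cite[Claim 4.4]{FWYZ}, choose independent uniform $k$-sets $P_1,P_2\subset[N]$, and then a uniform $d$-set $E\subset[N]$ disjoint from both. If $E$ is a hole and $P_i$ is full, then $[N]\setminus(E\cup P_i)$ contains no $r-2$ disjoint holes of size $k$. But $r-2$ random disjoint $k$-subsets of this set are all holes except with negligible probability. Thus the event that $E$ is a hole and $P_1$ or $P_2$ is full has negligible probability.

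Up to negligible terms we obtain $\beta_0\leq\delta^2\leq\beta_0^2$. As $\beta_0\leq1-c/t$, both $\beta_0$ and $\delta$ are negligible. So all but a negligible fraction of the $k$-sets are full. The full sets form a downset, so the same holds for every smaller size. This is the assertion with $j=k$.
\end{proof}

We can now finish the proof. Enlarge the ground set of $\cD$ to $[w_d]$ for some $d\geq k+1$. For $j\in\{k,k+1\}$ let $\cY_j$ consist of the sets whose trace on $W_j$ is a far $j$-set, and put
\[
\varphi_j(\cE):=\omega(\cE\cap\cY_j)/\omega(\cY_j).
\]
Note that $\omega(\cY_j)\geq cB/t$. Since $Z_j\in\cD$ and $\omega(\cD)>h_j$, Lemma~\ref{local}(iii) gives
\begin{equation}\label{phi}
\varphi_k(\cD)\leq p,\qquad\varphi_{k+1}(\cD)\leq p.
\end{equation}

Consider Lemma~\ref{proj} with $d\geq k+2$. We have $a_s\geq\frac d{N+1}\omega_s\binom{N+s}d$ and $\beta_r\omega_r\binom Nd\leq\theta_d^{-1}\sum\beta_sa_s$. So \eqref{p1} and \eqref{p3} give
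\[
\EE\omega(\cR\setminus\cR_0)\leq Ct\,(\EE\omega(\cR)-\omega(\cE)).
\]
Let $\cE'$ be a shifted family obtained from $\cR$ by downward closure and shifting. Shifts fix $\cR_0$ and preserve inclusion, so $\omega(\cE'\cap\cR_0)\geq\omega(\cR\cap\cR_0)$. Hence the last inequality also holds with $\cE'$ in place of $\cR$. By Lemma~\ref{proj}(i),
\[
\EE\omega(\cE'\cap\cY_j)-\omega(\cE\cap\cY_j)\leq\EE\omega(\cE'\setminus\cR_0)\leq Ct\,(\EE\omega(\cE')-\omega(\cE)).
\]

Start with $\cD$ and repeat this step until we reach a random shifted admissible family $\cD^*$ on $[w_{k+1}]$. We have $\EE\omega(\cD^*)\geq\omega(\cD)$, and $\omega(\cD^*)\leq B$ always. The right sides above telescope to at most $Ct(B-\omega(\cD))$. So by \eqref{phi}, $\EE\varphi_j(\cD^*)\leq p$ up to a negligible term.

Let $\varphi:=\varphi_k+(1-p^r)\varphi_{k+1}$. Then, up to a negligible term,
\[
\EE\varphi(\cD^*)\leq p(2-p^r)\leq1-p^{r+1}.
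\]
On the other hand, $\varphi(\cX_k)\geq1$ and $\varphi(\cX_{k+1})\geq1$. Also $\cD^*$ is nearly optimal except with negligible probability. By Lemma~\ref{rough}, $\EE\varphi(\cD^*)\geq1$ up to a negligible term. As $p\geq p_*$, this is a contradiction for large $t$.\qed

\section{Concluding remarks}\label{last}
For $r=3$ and $p>\frac12$ there is no strong stability. Take the members of $\cF_j$ containing more than half of $[w_j+1,n]$, and add the set $[n]\setminus Z_j$. This family is $3$-wise $t$-intersecting, and for large $n$ it lies in no Frankl family. Its measure tends to $B_j$.

Tokushige \cite{T} asked for an analogue of Theorem~\ref{Tok} at larger $p$. Let $r=3$ and fix $i\geq1$. Let $p$ lie in the range where $B_i$ is the maximum, so that $p$ is of order $t^{-1/2}$. As $t\to\infty$, the bound in Theorem~\ref{main} is $o(p^t)$, while $B_{i+2}$ is of order $p^t$. Put $B_{-1}=0$. Then for large $t$, every family of measure greater than $\max\{B_{i-2},B_{i+2}\}$ lies in a Frankl family of index $i-1$, $i$ or $i+1$. The families $\cF_{i\pm2}$ show that this threshold cannot be lowered. In particular, the factors smaller than $1$ in the formulation in \cite{T} have to be dropped.

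For each $r$, Theorem~\ref{main} leaves out finitely many $t$, and for those only $p>p_*$. We have not optimized $p_*$ or computed $t_0$. The remaining cases are not proved here, but we expect the same answer.

\begin{conj}
The bound in Theorem~\ref{main} holds for all $r\geq3$, $t\geq1$ and $0<p\leq\frac12$.
\end{conj}

\end{document}
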